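\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.\ }}{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\q}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\D}{\mathrm d}
\newcommand{\we}{\wedge}
\newcommand{\We}{\bigwedge\nolimits}
\newcommand{\pa}{\partial}
\newcommand{\tL}{\tilde\Lambda}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{center}
{\Large\bf On integration and linearization\\ of multiplicative Nambu-Poisson structures}
\end{center}
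\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
We determine which 1-cocycles of a Lie algebra integrate to multiplicative
Nambu-Poisson tensors of order $n>2$, and we turn the structure theorem of
Grabowski and Marmo into a classification with no differential equations
left to solve. We then prove that every such tensor is analytically
isomorphic, near the unit, to its linear part. Nothing is assumed about the
group or about the linear part. For $n=2$ the last statement is false.

\section{Introduction}

Brackets of more than two functions entered mechanics with Nambu
\cite{Nam}. Their axioms are due to Takhtajan \cite{Ta}, and the underlying
$n$-ary algebras to Filippov \cite{Fi}. An $n$-vector field $\Lambda$ is a
{\em Nambu-Poisson tensor} if it is preserved by all its Hamiltonian vector
fields $i_{\D f_{n-1}}\cdots i_{\D f_1}\Lambda$. For $n>2$ such a tensor is
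constant in suitable coordinates around any point where it is non-zero, so
the local theory is concerned with the zeros.

A tensor $\Lambda$ on a Lie group $G$ with the Lie algebra $\g$ is
{\em multiplicative} if its right trivialization
$\tL(g)=(R_{g^{-1}})_*\Lambda(g)$ satisfies
\begin{equation}\label{mult}
\tL(gg')=\tL(g)+\Ad_g\tL(g').
\end{equation}
It then vanishes at the unit $e$. The derivative $\delta:\g\to\We^n\g$ of
$\tL$ at $e$ is a 1-cocycle. Viewed as a linear $n$-vector field on $\g$,
it is the {\em linear part} of $\Lambda$.

The basic result on multiplicative Nambu-Poisson tensors of order $n>2$ is
that of Grabowski and Marmo \cite[Theorems 7--9]{GM}. Such a tensor is built
from an ideal of $\g$ of dimension $n$, $n+1$ or $n-1$ (cases (A), (B), (C))
and a group cocycle. In case (B) the cocycle is subject to a non-linear
differential equation, for which \cite{GM} derives necessary algebraic
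conditions. The commutative and the semisimple groups are worked out there.
Tensors of top order and groups of low dimension are studied in
\cite{Na,FRS}, and recent work such as \cite{CT} relies on the theorem in
its original form. Vaisman \cite{Va} asked when a cocycle $\delta$ which is
a linear Nambu-Poisson tensor comes from a multiplicative Nambu-Poisson
tensor. He gave a necessary condition and pointed out that Drinfeld's
theorem \cite{Dr,LW}, which settles the case $n=2$, is not available.

We answer this question and complete the classification. Our main result
goes further: {\em every multiplicative Nambu-Poisson tensor of order $n>2$
is analytically linearizable at $e$.} Thus the list of linear tensors
\cite{DZ,GM}, which describes the case $G=\R^N$, contains the local models
for all Lie groups.

The linearization theorems for Nambu-Poisson tensors known to us, due to
Dufour and Zung \cite{DZ}, Zung \cite{Zu} and Zeiser \cite{Ze}, require a
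non-degenerate linear part. For one of the two types of linear parts they
also require non-resonance or Diophantine conditions. No such assumption is
made here. Multiplicative Poisson tensors are linearizable in important
cases \cite{GW,Ch,AM}, but not in general: the standard structure on a
compact simple group of rank $>1$ is not linearizable \cite{CGR} (see
\cite{Ba} for recent solvable examples). The restriction $n>2$ is therefore
necessary.

The division into three cases and the use of a 1-form along the cosets of a
normal subgroup are taken from \cite{GM}. The treatment of an obstruction as
a group cocycle, and the vector field of Lemma \ref{iso}, are modelled on
the Poisson-Lie theory and its dressing fields \cite{LW}. We also use Lie's
observation that a symmetry gives an integrating factor, and the classical
integration of closed meromorphic forms (cf.\ \cite{CM}).

Section 2 contains the integration theorem and an example showing that its
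new condition cannot be dropped. The classification is in Section 3, and
the linearization theorem is proved in Section 4.

\section{Cocycles and the integration problem}

From now on $G$ is a connected real Lie group and $n>2$. By $x^r$ and $x^l$
we denote right and left invariant prolongations, so that
$[x^r,y^r]=-[x,y]^r$. We shall use two known facts.

\begin{Theo}\label{known}{\rm(\cite{AG,Ga,MVV}; cf.\ \cite{DZ,Va})}
An $n$-vector field, $n>2$, is Nambu-Poisson if and only if, on the set
where it is non-zero, it is decomposable and its $n$-planes form an
involutive distribution.
\end{Theo}

\begin{Lem}\label{planes}{\rm(\cite[Lemma 1]{GM}; cf.\ \cite{DZ,MVV})}
If the sum of any two members of a family of non-zero decomposable
$n$-vectors is decomposable, then their planes span a space of dimension
$\le n+1$ or have an intersection of dimension $\ge n-1$.
\end{Lem}

Let $\rho$ be a representation of $G$ on $V$ and let $c:G\to V$ be a smooth
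cocycle, $c(gg')=c(g)+\rho(g)c(g')$. It is analytic, since it defines a
homomorphism into $V\rtimes G$. Its derivative $\delta$ at $e$ satisfies
\begin{gather}
\delta([x,y])=\rho(x)\delta(y)-\rho(y)\delta(x),\label{inf}\\
(x^rc)(g)=\delta(x)+\rho(x)c(g)=\rho(g)\delta(\Ad_g^{-1}x).\label{der}
\end{gather}
Hence $c$ has constant rank, $c=0$ if $\delta=0$, and the zeros of $c$ form
a closed subgroup $G_0$ with the Lie algebra $\ker\delta$. The span of the
values of $c$ is a submodule. It is the smallest one containing
$\delta(\g)$, as one sees by dividing by the latter. If $G$ is simply
connected, every solution of (\ref{inf}) comes from a unique $c$.

\begin{Theo}\label{integ}
Let $\Lambda$ be a multiplicative $n$-vector field on $G$, $n>2$, and let
$W\subset\We^n\g$ be the $\g$-module generated by $\delta(\g)$. Then
$\Lambda$ is Nambu-Poisson if and only if
\begin{itemize}
\item[(i)] all elements of $W$ are decomposable;
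\item[(ii)] the planes of any two linearly independent elements of $W$
intersect in a unimodular Lie subalgebra of $\g$;
\item[(iii)] the linear part $\delta$ is Nambu-Poisson.
\end{itemize}
In particular, a cocycle $\delta:\g\to\We^n\g$ integrates to a
multiplicative Nambu-Poisson tensor on the simply connected group exactly
when {\rm(i)--(iii)} hold.
\end{Theo}

\begin{pf}
If $\Lambda$ is Nambu-Poisson, its values and their differences
$\tL(g')-\tL(g)=\Ad_g\tL(g^{-1}g')$ are decomposable. The Pl\"ucker quadrics
and their polar forms therefore vanish on the values of $\tL$, hence on
their span $W$. So we may assume (i), and also $W\neq0$.

Put $m=\dim W$. Let $\fk$ be the intersection and $\h$ the sum of the planes
of the non-zero elements of $W$. Both are ideals of $\g$. By Lemma
\ref{planes}, exactly one of the following holds.
\begin{itemize}
\item[(A)] $m=1$, and $\tL=\varphi\lambda$, where $\lambda$ spans
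$\We^n\h$ and $\varphi:G\to\R$.
\item[(B)] $m\ge3$, $\dim\h=n+1$, and $\tL=i_a\lambda$, where $\lambda$
spans $\We^{n+1}\h$ and the values of $a:G\to\h^*$ span the annihilator $V$
of $\fk$. Here $\dim\h/\fk=m$.
\item[(C)] $m\ge2$, $\dim\fk=n-1$, and $\tL=\lambda\we X$, where $\lambda$
spans $\We^{n-1}\fk$ and $X:G\to\g/\fk$.
\end{itemize}
In each case define $\mu:G\to\R_{>0}$ by $\Ad_g\lambda=\mu(g)\lambda$, and
let $\theta\in\g^*$ be its derivative. Then (\ref{mult}) says that
$\varphi$, $a$, $X$ is a cocycle for $\rho=\mu$, $\mu\Ad^*$, $\mu\Ad$,
respectively. We write $\delta$ also for the derivative of this cocycle.

In case (A) both $\Lambda$ and its linear part are Nambu-Poisson by Theorem
\ref{known}, and (ii) is empty.

\smallskip
{\em Case} (C). For $y\in\fk$ the operator $\rho(y)$ is the scalar
$\theta(y)$, so $y^rX=\delta(y)+\theta(y)X$. The distribution is spanned by
these fields $y^r$ and a lift of $X$. It is therefore involutive if and only
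if
\begin{equation}\label{invC}
\delta(y)\we X(g)=0\quad\text{in }\We^2(\g/\fk),\qquad y\in\fk,\ g\in G.
\end{equation}
Since $m\ge2$, this means $\delta(\fk)=0$. In the same way, (iii) means
$\delta(y)\we\delta(x)=0$ for $y\in\fk$, $x\in\g$. Condition (ii) means
$\theta(\fk)=0$. By (\ref{inf}),
\[
\delta([x,y])=\rho(x)\delta(y)-\theta(y)\delta(x),\qquad y\in\fk,\ x\in\g.
\]
Thus $\delta(\fk)=0$ implies (ii) and (iii). Conversely, (ii) makes
$\delta(\fk)$ a submodule. If it were non-zero, (iii) would show that it is
a line equal to $\delta(\g)$, contrary to $m\ge2$.

\smallskip
{\em Case} (B). Let $H$ be the connected subgroup with the Lie algebra $\h$,
and let $\D_H$ be the exterior derivative along its cosets. Define a 1-form
$\alpha$ along the cosets by $\alpha(z^r)=a(z)$, $z\in\h$. Then $\Lambda$ is
Nambu-Poisson if and only if $\D_H\alpha\we\alpha=0$. For $y,z\in\h$ and
$b\in\h^*$ put
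\begin{gather*}
\tau=\tfrac12\theta|_\h,\qquad B(y,z)=\langle\delta(y),z\rangle,\qquad
\omega(y,z)=B(y,z)-B(z,y),\\
\pa b(y,z)=-b([y,z]),\qquad Pb=\pa b+\tau\we b.
\end{gather*}
The covector $\tau$ and the map $P$ are $\Ad^*_G$-invariant. We let $G$ act
on bilinear forms by
$(g\cdot B)(y,z)=\mu(g)B(\Ad_g^{-1}y,\Ad_g^{-1}z)$. Formula (\ref{der})
gives
\begin{equation}\label{gB}
y^r(a(z))=(g\cdot B)(y,z)=B(y,z)+2\tau(y)a(z)-a([y,z]),\qquad a=a(g).
\end{equation}
Skew-symmetrizing, and using
$\D_H\alpha(y^r,z^r)=y^r(a(z))-z^r(a(y))+a([y,z])$, we obtain in the right
trivialization
\begin{equation}\label{dal}
g\cdot\omega=\omega+2Pa(g),\qquad \D_H\alpha=\omega+Pa+\tau\we a.
\end{equation}
So the integrability condition is the vanishing of
\[
\Phi(g)=(\omega+Pa(g))\we a(g).
\]
The derivative of $\Phi$ at $e$ is $x\mapsto\omega\we\delta(x)$, and its
vanishing is exactly (iii).

Write $b=a(g)$ and $c=\rho(g)a(g')$. Then
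$\Phi(gg')=(\omega+Pb+Pc)\we(b+c)$, while (\ref{dal}) gives
$\mu(g)^2\Ad_g^*\Phi(g')=(\omega+2Pb+Pc)\we c$. Therefore
\begin{equation}\label{Phi}
\Phi(gg')=\Phi(g)+\mu(g)^2\Ad_g^*\Phi(g')-S(b,c),
\end{equation}
where
\[
S(b,c)=Pb\we c-Pc\we b=\pa(b\we c)+2\tau\we b\we c .
\]
For fixed $g$ the covectors $c$ span $V$, and so do the covectors $b$ as $g$
varies. Hence $\Phi=0$ implies $S=0$ on $V\times V$. Conversely, if $S=0$ on
$V\times V$, then $\Phi$ is a cocycle, and it vanishes if and only if (iii)
holds.

It remains to identify the condition $S=0$ with (ii). Take independent
$b,c\in V$. The corresponding planes meet in
$\mathfrak l=\ker b\cap\ker c$. Choose $e_b,e_c\in\h$ dual to $b,c$. The
3-form $s=S(b,c)$ vanishes on $\We^3\mathfrak l$, and for
$y,y'\in\mathfrak l$ we have
\begin{gather*}
s(y,y',e_b)=c([y,y']),\qquad s(y,y',e_c)=-b([y,y']),\\
s(y,e_b,e_c)=\tr(\ad_y|_\h)-b([y,e_b])-c([y,e_c]).
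\end{gather*}
The first line vanishes if and only if $\mathfrak l$ is a subalgebra. The
second line is then $\tr(\ad_y|_{\mathfrak l})$.
\end{pf}

The non-integrable examples of \cite{Va} live on $U(2)$. They are of type
(A), so they do integrate on the universal cover. Condition (ii) is an
obstruction which no covering removes.

\medskip\noindent
{\bf Example 1.} Let $\g$ have the basis $t,e_1,e_2,e_3$, with
$[t,e_i]=c_ie_i$, $[e_i,e_j]=0$ and $(c_i)=(1,2,-3)$. Take $n=3$, $\h=\g$
and $a(g)=\Ad^*_ga_0-a_0$, where $a_0=e_1^*+e_2^*+e_3^*$. Then
\[
\delta(t)=-\sum c_ie_i^*,\qquad\delta(e_i)=c_it^*,\qquad
\omega=2\,t^*\we\delta(t).
\]
So $\omega\we\delta(x)=0$ for all $x$, and the linear part is a
Nambu-Poisson cocycle. Its planes span the ideal $\g$ of dimension $n+1$,
as required in \cite{Va}. However, $\delta(\g)$ generates the whole module
$\g^*$, because the $c_i$ are distinct and non-zero. Since
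$\ker e_2^*\cap\ker e_3^*={\rm span}\{t,e_1\}$ is not unimodular, this
cocycle does not come from a multiplicative Nambu-Poisson tensor on any
group.

\section{Classification}

We keep the notation $\lambda,\mu,\tau,B,\omega$ of the preceding proof.
Let us look more closely at a Nambu-Poisson tensor of type (B). Put
$\q=\h/\fk$, so that $V=\q^*$.

For $y\in\fk$ and $b\in V$ we have $i_y\pa b=0$. Contracting $S(b,c)=0$ with
$y$ gives $\tau(y)=0$. Thus $\tau\in V$ and $PV\subset\We^2V$. Contracting
$\Phi=0$ with $y$ now gives $\delta(y)\we a(g)=0$ for all $g$. Hence
\begin{equation}\label{desc}
\tau(\fk)=0,\qquad\delta(\fk)=0,
\end{equation}
and $B$, $\omega$ are forms on $\q$.

Next, $\omega=0$ if and only if $P|_V=0$. One implication follows from
(\ref{dal}). For the other, $P|_V=0$ gives $\omega\we V=0$, and
$\dim V\ge3$.

Suppose that $m\ge4$. From $Pb\we c=Pc\we b$ we get $Pb\we b\we c=0$ for all
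$b,c\in V$, and so $Pb\we b=0$. Polarization gives $Pb\we c=-Pc\we b$.
Therefore $Pb\we c=0$ for all $b,c$, that is, $P|_V=0$.

The condition $P|_V=0$ reads
\begin{equation}\label{hyp}
[y,z]\equiv\tau(y)z-\tau(z)y\pmod\fk,\qquad y,z\in\h.
\end{equation}
Under this condition (\ref{gB}) becomes
\begin{equation}\label{expl}
\tau\otimes a(g)+a(g)\otimes\tau=g\cdot B-B.
\end{equation}
If $\tau\neq0$, this formula determines $a$ and shows that the restriction
of $B$ to $\ker\tau$ is invariant.

Finally, let $m=3$. On a 3-dimensional Lie algebra every 2-form $\beta$
satisfies $\pa\beta=-(\tr\ad)\we\beta$. Consequently
\begin{equation}\label{S3}
S(b,c)=\theta_\fk\we b\we c,\qquad\text{where }\
\theta_\fk(y)=\tr(\ad_y|_\fk),\quad y\in\h,
\end{equation}
and $S=0$ is equivalent to $\theta_\fk=0$. We have proved the necessity part
of the following theorem.

\begin{Theo}\label{class}
An $n$-vector field $\Lambda$ on a connected Lie group $G$, $n>2$, is a
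multiplicative Nambu-Poisson tensor if and only if it is zero or has one of
the following forms.
\begin{itemize}
\item[(A)] $\tL=\varphi\lambda$, where $\h$ is an ideal of dimension $n$ and
$\varphi$ is any cocycle for $\mu$.
\item[(B)] $\tL=i_a\lambda$, where $\fk\subset\h$ are ideals, $\dim\h=n+1$,
$\q=\h/\fk$ has dimension $\ge3$, $a:G\to\q^*$, and one of the following
holds:
\begin{itemize}
\item[(B1)] $\tau=0$, $\q$ is commutative, and $a$ is any cocycle for
$\mu\Ad^*$ with $\omega=0$;
\item[(B2)] $\tau\ne0$, the bracket satisfies {\rm(\ref{hyp})}, and $a$ is
given by {\rm(\ref{expl})}, with $B$ any symmetric form on $\q$ whose
restriction to $\ker\tau$ is $G$-invariant;
\item[(B3)] $\dim\q=3$, $\theta_\fk=0$, and $a$ is any cocycle for
$\mu\Ad^*$ with $\omega\ne0$ and $\omega\we\delta(\g)=0$.
\end{itemize}
\item[(C)] $\tL=\lambda\we X$, where $\fk$ is a unimodular ideal of
dimension $n-1$ and $X:G\to\g/\fk$ is any cocycle for $\mu\Ad$ with
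$\delta(\fk)=0$.
\end{itemize}
If $\Lambda\neq0$ and $\fk$, $\h$ are taken to be the intersection and the
sum of the planes of $\tL$, exactly one of the five cases occurs.
\end{Theo}

\begin{pf}
Only sufficiency is left. Formulae (\ref{invC})--(\ref{Phi}) hold for any
cocycle, whatever the span of its values. This settles (A) and (C) at once.
In (B1) we have $\omega=0$ and $P|_{\q^*}=0$, so $\Phi=0$. In (B3), by
(\ref{S3}) and (\ref{Phi}), $\Phi$ is a cocycle with zero derivative, so
again $\Phi=0$.

In (B2), condition (\ref{hyp}) implies $\tau(\fk)=0$. The symmetric form
$g\cdot B-B$ vanishes on $\ker\tau$, so (\ref{expl}) has a unique solution
$a(g)\in\q^*$. This solution is a cocycle, because
$b\mapsto\tau\otimes b+b\otimes\tau$ is injective and equivariant. For
$y\in\h$, (\ref{hyp}) gives
\begin{align*}
(y\cdot B)(z,z')&=2\tau(y)B(z,z')-B([y,z],z')-B(z,[y,z'])\\
&=\tau(z)B(y,z')+\tau(z')B(y,z).
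\end{align*}
Thus $\delta(y)=B(y,\cdot)$, and $\omega=0$. Since also $P|_{\q^*}=0$, we
get $\Phi=0$.
\end{pf}

The alternatives in \cite[Theorem 9]{GM} already include the relation
$\pa a=\alpha_0\we a$, for some invariant $\alpha_0$, as a necessary
condition. Theorem \ref{class} shows that $\alpha_0=-\tau$ when $m\ge4$, and
it gives all the solutions. For given ideals, the data form a vector space
in every case except (B3), where one quadratic condition on $\delta$
remains.

Two consequences will be needed. By (\ref{dal}),
\begin{equation}\label{closed}
\D_H(\mu^{-1/2}\alpha)=0\qquad\text{in cases (B1) and (B2).}
\end{equation}
Taking traces in (\ref{hyp}) gives $\theta_\fk=(3-m)\tau$. If $\fk=0$, then
$m=n+1\geq4$ and hence $\tau=0$. So $\fk=0$ {\em is possible only in case}
(B1).

The Poincar\'e group example of \cite{GM} belongs to (B1), and Vaisman's
structure on $U(2)$ \cite{Va} belongs to (B3). The family (B2) occurs in
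every order.

\medskip\noindent
{\bf Example 2.} Let $\g=\h$ be the semidirect product of $\R t$ and the
commutative algebra with the basis $e_1,\dots,e_{n-1},k$, where
$[t,e_i]=e_i$ and $[t,k]=(3-n)k$. Take $\fk=\R k$. Then $\tau=t^*$ and
(\ref{hyp}) holds. Let $B$ make $t,e_1,\dots,e_{n-1}$ orthonormal. In the
coordinates $g=\exp(\sum y_ie_i+sk)\exp(xt)$, formula (\ref{expl}) gives
$a(t)=\frac12(e^{2x}+|y|^2-1)$ and $a(e_i)=y_i$. The bracket is
\[
\{f_1,\dots,f_n\}=e^x\,
\frac{\pa(F,f_1,\dots,f_n)}{\pa(x,y_1,\dots,y_{n-1},s)},\qquad
F=\cosh x+\tfrac12e^{-x}|y|^2 .
\]
Here $F$ is the hyperbolic cosine of the distance from $(0,1)$ to $(y,e^x)$
in the upper half-space. The $n$-dimensional leaves are products of geodesic
spheres with a line.

\section{Linearization}

\begin{Theo}\label{lin}
Let $\Lambda$ be a multiplicative Nambu-Poisson tensor of order $n>2$ on a
Lie group $G$. There is an analytic diffeomorphism of a neighbourhood of
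$0\in\g$ onto a neighbourhood of $e\in G$ which carries the linear part of
$\Lambda$ to $\Lambda$.
\end{Theo}

It suffices to find analytic coordinates, centred at $e$, in which $\Lambda$
has linear coefficients. We may assume that $\Lambda\ne0$ and that $G$ is
connected and simply connected. The ideals $\fk$ and $\h$ are the
intersection and the sum of the planes, and the corresponding normal
subgroups $K$ and $H$ are closed. All functions below are analytic germs at
$e$. A {\em unit} is a germ which does not vanish at $e$.

We shall remove units by a substitution used in \cite{DZ}. Suppose that
$\Lambda=f\,\pa_s\we\Lambda_0$, where $f$ is a unit and $\Lambda_0$ is a
linear tensor in the coordinates other than $s$. Replacing $s$ by
$\hat s=\int_0^s\D s/f$ gives $\Lambda=\pa_{\hat s}\we\Lambda_0$, which is
linear.

In cases (B) and (C), both $\delta$ and $\rho$ vanish on $\fk$. So $a$ or
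$X$, as well as $\mu$, descends to $\bar G=G/K$ and defines there a
multivector field $\bar\Lambda$. In local product coordinates
\[
\Lambda=f\,\pa_{s_1}\we\dots\we\pa_{s_k}\we\bar\Lambda,\qquad k=\dim\fk,
\]
with a unit $f$. Thus, {\em if $\fk\ne0$, it is enough to make $\bar\Lambda$
linear up to a unit.}

Case (C) rests on the following lemma.

\begin{Lem}\label{iso}
Let $\mathcal D$ be a Lie group with the Lie algebra $\fd$, let
$0\ne D\in\fd$, and let $T$ be the local one-parameter subgroup generated by
$D$. The vector field induced by $D^r$ on the local quotient $\mathcal D/T$
is analytically linearizable at the point $eT$.
\end{Lem}

\begin{pf}
Put $L=\ad_D$. We first find a subalgebra $\fs\ni D$ with an $L$-invariant
complement $\fm$.

If $D\notin\im L$, choose $\ell\in\fd^*$ with $\ell(D)=1$ and
$\ell\circ L=0$. Take $\fs=\R D$ and $\fm=\ker\ell$.

If $D=Lv$ but $D\notin\im L^2$, choose $\ell$ with $\ell(D)=1$ and
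$\ell\circ L^2=0$. Take $\fs={\rm span}\{v,D\}$ and
$\fm=\ker\ell\cap\ker(\ell\circ L)$.

If $D=L^2v$, then $h=-2Lv$ lies in $[D,\fd]$ and satisfies $[h,D]=2D$.
Morozov's lemma \cite[Ch.\ III, \S11]{Ja} states that, in any
finite-dimensional Lie algebra of characteristic zero, such a pair extends
to an $sl(2)$-triple. Let $\fs\simeq sl(2,\R)$ be its span, and let $\fm$ be
an $\fs$-invariant complement.

Let $\mathcal S$ be the local subgroup corresponding to $\fs$. The map
\[
\fm\times\mathcal S/T\longrightarrow\mathcal D/T,\qquad
(z,sT)\longmapsto\exp(z)\,sT,
\]
is a local analytic diffeomorphism. It is $T$-equivariant if $T$ acts on
$\fm$ by the linear maps $e^{tL}$. In the first two cases $T$ is normal in
$\mathcal S$ and acts trivially on $\mathcal S/T$. In the third case
$\mathcal S/T$ is a neighbourhood of $(1,0)$ in the standard representation
$\R^2$. There $T$ acts by $(p,q)\mapsto(p+tq,q)$, which is linear in the
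coordinates $(p-1,q)$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{lin}.}

\smallskip
{\em Case} (A). We have $\D\varphi(e)=\delta\ne0$. If $\delta(\h)\ne0$, take
$\varphi$ as one of the coordinates along the cosets of $H$. If
$\delta(\h)=0$, then (\ref{inf}) gives $\theta(\h)=0$. By (\ref{der}),
$\varphi$ is then constant on the cosets, and we take it as a transversal
coordinate. In both situations
$\Lambda=f\varphi\,\pa_{y_1}\we\dots\we\pa_{y_n}$, and the unit $f$ is
removed by changing some $y_j\neq\varphi$.

\smallskip
{\em Case} (C). Put $\bar\g=\g/\fk$ and $\fd=\bar\g\oplus\R D$, with a new
symbol $D$. The cocycle identity for $X$ says that
\begin{equation}\label{AdD}
\Ad_gD=\mu(g)^{-1}\bigl(D+X(g)\bigr)
\end{equation}
extends the adjoint representation of $\bar G$ to $\fd$. Its derivative
$[x,D]=\delta(x)-\theta(x)D$ makes $\fd$ a Lie algebra. Indeed, the Jacobi
identity with one argument $D$ is the representation property, and with two
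such arguments it is trivial.

Embed $\bar G$ locally in a group $\mathcal D$ with the Lie algebra $\fd$.
Then $\bar G\to\mathcal D/T$ is a local diffeomorphism. By (\ref{AdD}), along
$\bar G$ we have $D^r=\mu D^l-\bar\Lambda$. Since $D^l$ is tangent to the
cosets $gT$, the vector field $-\bar\Lambda$ is identified with the field of
Lemma \ref{iso}. It is therefore linearizable.

\smallskip
{\em Case} (B): {\em conventions}. We work on $\bar G$, where $\alpha$ is a
1-form along the cosets of $Q=H/K$. Until the end of the proof, $\D$ denotes
the exterior derivative {\em along these cosets}. We use coordinates in
which $u=(u_1,u_2,\dots)$ labels the cosets and the remaining coordinates
run along them. When $\fk\neq0$, it is enough to make $\alpha$ linear up to
a unit in such coordinates.

The zero set $G_0\subset\bar G$ of $\alpha$ is a subgroup of codimension
$\rk\delta$. The homomorphism $G_0\to\bar G/Q$ has constant rank, and its
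image has codimension $r=\rk\delta-\rk B$. So we can arrange that
\begin{equation}\label{zero}
u_1=\dots=u_r=0\quad\text{on $G_0$ near $e$}.
\end{equation}
For $g\in G_0$ the cocycle identity gives
\begin{equation}\label{homog}
L_g^*\alpha=\mu(g)\alpha .
\end{equation}

\smallskip
{\em Cases} (B1) {\em and} (B2). By (\ref{closed}),
$\mu^{-1/2}\alpha=\D F$, and the Hessian of $F|_Q$ at $e$ is $B$. The
analytic Morse lemma with parameters gives coordinates $(y,z)$ along the
cosets such that
\[
F=\tfrac12\sum_{i=1}^{\rk B}\pm y_i^2+f(z,u).
\]
By (\ref{zero}), $G_0$ lies in $\{y=0,\ u_1=\dots=u_r=0\}$. The two
submanifolds have the same codimension, so they coincide near $e$. Hence
$\D f=0$ when $u_1=\dots=u_r=0$, and we can write
\[
f(z,u)=f(0,u)+\sum_{i\le r}u_if_i(z,u),\qquad f_i(0,u)=0.
\]
The linear part of $\D F$ is $\sum\pm y_i\D y_i+\sum u_i\D f_i(0)$, and it
has rank $\rk\delta=\rk B+r$. So the $\D f_i(0)$ are independent, and we may
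take $f_1,\dots,f_r$ as the first $r$ of the coordinates $z$. Then
\[
\mu^{-1/2}\alpha=\alpha_0:=\sum\pm y_i\D y_i+\sum_{i\le r}u_i\D z_i .
\]
This finishes the argument if $\fk\ne0$.

If $\fk=0$, we are in case (B1), and we must keep track of the volume. Start
from the coordinates $\exp(v)\sigma(u)$, where $v\in\h$ and $\sigma$ is a
local section of $G\to G/H$ through $e$. In them $\lambda^r$ is constant,
$\mu$ depends only on $u$, and $a=B(v,\cdot)+a(\sigma(u))$. So $F$ is a
polynomial in $v$ with the quadratic part $\frac12\mu^{-1/2}B(v,v)$. The
Morse lemma amounts to completing the square, and $f$ is affine in $z$. All
the changes above can therefore be taken affine in $v$, with coefficients
depending on $u$. It follows that $\Lambda=h(u)\Lambda_0$, where $h$ is a
unit and $\Lambda_0$ is the contraction of $\alpha_0$ with the wedge product
of all $\pa_{y_i}$ and $\pa_{z_j}$.

Now multiply the coordinates $y,z,u_1,\dots,u_r$ by a unit $\kappa(u)$. The
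expression $\Lambda_0$, written in the new coordinates, equals
$\kappa^{2-(n+1)}\Lambda_0$. Choosing $\kappa^{1-n}=h/h(0)$ makes $\Lambda$
linear.

\smallskip
{\em Case} (B3). Here $\dim\fk=n-2>0$. Fix $0\ne\epsilon\in\We^3\q^*$.
Define $0\neq w\in\q$ and a quadratic form $N$ on $\q^*$ by
\[
\omega=i_w\epsilon,\qquad Pb\we b=N(b)\,\epsilon .
\]
Then $\omega\we b=b(w)\epsilon$. With $p=\alpha(w^r)$, the equation $\Phi=0$
becomes
\begin{equation}\label{quad}
p+N(a)=0 .
\end{equation}
By (iii), the image of $\delta$ lies in the annihilator $w^\perp$, so
$\rk\delta$ is 1 or 2.

If $\rk\delta=1$, then $G_0$ is a hypersurface $\{x=0\}$ and
$\alpha=x\beta$, with $\beta(e)\ne0$ and $\beta\we\D\beta=0$. By the
Frobenius theorem with parameters, $\beta=f\D\eta$, where $f$ is a unit and
$\eta(e)=0$. Since $\D\alpha(e)=\omega\ne0$, the functions $x,\eta$ are part
of a coordinate system along the cosets. So $\alpha=f\,x\,\D\eta$ has the
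required form.

Let $\rk\delta=2$. We first find an integrating factor. For $y\in\q$ we have
\[
\langle\delta(w),y\rangle=\omega(w,y)+\langle\delta(y),w\rangle=0.
\]
Thus $\exp(tw)\in G_0$, and (\ref{homog}) gives
$\mathcal L_{w^r}\alpha=\theta(w)\alpha$. Contracting
$\alpha\we\D\alpha=0$ with $w^r$, we obtain
\begin{equation}\label{factor}
p\,\D\alpha=\D p\we\alpha .
\end{equation}

Write $a=(a_1,a_2,p)$ in a basis of $\q^*$ whose first two vectors span
$w^\perp$. The functions $a_1,a_2$ are independent at $e$, as functions on
$\bar G$. Equation (\ref{quad}) has the form
$p\,(1+\ell(a))=-N_0(a_1,a_2)$, where $\ell$ is linear and $N_0$ is
quadratic. Here $N_0\ne0$: otherwise $p$ would vanish identically, by
analyticity, whereas the values of $a$ span $\q^*$. Therefore $p$ is a unit
times
\[
\nu=x_1^2\qquad\text{or}\qquad\nu=x_1x_2 ,
\]
where $x_1,x_2$ are independent linear combinations of $a_1,a_2$, either
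real or (in the second case) complex conjugate.

Put $\gamma=(\nu/p)\alpha$. This is a unit multiple of $\alpha$, and it has
the following properties:
\begin{itemize}
\item $\gamma/\nu$ is closed, by (\ref{factor});
\item the coefficients of $\gamma$ lie in the ideal $(x_1,x_2)$, its linear
part at $e$ has rank 2, and $\D\gamma(e)\ne0$;
\item at every zero $g$ near $e$, the linear part of $\gamma$ along the
coset is a bilinear form $B_g$ isomorphic to a non-zero multiple of $B$, by
(\ref{homog}).
\end{itemize}

\smallskip
(1) {\em Let $\nu=x^2$, with $x=x_1$.} Then
$x\,\D\gamma=2\,\D x\we\gamma$. The left side does not vanish to second
order at $e$, so $\D x(e)\ne0$. Take $x$ as a coordinate along the cosets.

Write the coefficient of $\D x$ in $\gamma/x^2$ as
$A_0x^{-2}+A_1x^{-1}+A_2$, with $A_0,A_1$ independent of $x$ and $A_2$
analytic. An $x$-derivative of a Laurent series has no term in $x^{-1}$, so
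closedness gives $A_1=\kappa(u)$. Subtract
$\kappa\,\D x/x+\D\bigl(-A_0/x+\int_0^xA_2\,\D x\bigr)$ from $\gamma/x^2$.
What remains is closed and has no $\D x$-component. It is therefore
independent of $x$, analytic and exact. Hence
$\gamma/x^2=\kappa\,\D x/x+\D(f/x)$ for an analytic $f$, that is,
\[
\gamma=\kappa(u)\,x\,\D x+x\,\D f-f\,\D x .
\]
From $\gamma(e)=0$ and $\D\gamma=2\,\D x\we\D f$ we see that $f(e)=0$ and
that $x,f$ are part of a coordinate system along the cosets.

Every nearby coset contains a zero $g$, and the symmetric part of $B_g$ is
$\kappa(u)\,\D x\otimes\D x$. So either $\kappa\equiv0$, and $\gamma$ is
linear, or $\kappa$ is a unit. In the latter case the coordinate $f/\kappa$
makes $\gamma/\kappa$ linear.

\smallskip
(2) {\em Let $\nu=x_1x_2$.} If the $x_j$ are complex, we use the holomorphic
extensions of all germs. Since $B\ne0$, we may assume that $\D x_1(e)\ne0$.
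We claim that
\begin{equation}\label{res}
\gamma=\kappa_1(u)\,x_2\,\D x_1+x_1\beta
\end{equation}
with $\kappa_1$ and $\beta$ analytic.

Indeed, take $x_1$ as a coordinate along the cosets. At the points of
$\{x_1=0\}$ the equation $\nu\,\D\gamma=\D\nu\we\gamma$ gives
$\D x_1\we\gamma=0$, so that $\gamma=A\,\D x_1$ there. Since $A$ vanishes
for $x_2=0$, we have $A=\kappa_1x_2$ with $\kappa_1$ analytic. This
$\kappa_1$ is the residue of the closed form $\gamma/\nu$ along $\{x_1=0\}$.
As in (1), it depends only on $u$. This proves (\ref{res}).

\smallskip
(2a) {\em Suppose that also $\D x_2(e)\ne0$.} This is automatic in the
complex case. The claim then applies to $x_2$ as well, so
$\gamma-\kappa_1x_2\D x_1-\kappa_2x_1\D x_2$ is divisible by both $x_1$ and
$x_2$. Its quotient by $\nu$ is analytic and closed, and hence
\[
\frac\gamma\nu=\kappa_1(u)\frac{\D x_1}{x_1}
+\kappa_2(u)\frac{\D x_2}{x_2}+\D h .
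\]
In the complex case $\kappa_2=\bar\kappa_1$ and $h$ can be taken real. The
linear part of $\gamma$ has rank 2, so both $\kappa_j$ are units and
$\D x_1\we\D x_2\ne0$ at $e$. With $\hat x_j=x_j\exp(h/2\kappa_j)$, the form
$\gamma$ is a real unit times
\[
\kappa_1(u)\,\hat x_2\,\D\hat x_1+\kappa_2(u)\,\hat x_1\,\D\hat x_2 .
\]

Again every nearby coset contains a zero $g$. Modulo its kernel, $B_g$ is
non-degenerate, and the eigenvalues of $B_g^{-1}B_g^{\rm T}$ are
$\kappa_1/\kappa_2$ and $\kappa_2/\kappa_1$. They do not depend on $g$. By
continuity $\kappa_1/\kappa_2$ is constant, so
$\kappa_j(u)=\kappa(u)\kappa_j(0)$ for a real unit $\kappa$. Thus $\gamma$
is linear up to a unit. In the complex case the coordinates are the real and
imaginary parts of $\hat x_1$.

\smallskip
(2b) {\em Suppose that $\D x_2(e)=0$.} Then the $x_j$ are real, $\rk B=1$
and $r=1$. By (\ref{res}) and the rank condition, $\kappa_1$ is a unit and
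$\D x_1\we\beta\ne0$ at $e$. The form $\beta/x_2$ is closed, so
$\beta\we\D\beta=0$. Hence $\beta=f\D\eta$, where $f$ is a unit and
$x_1,\eta$ are part of a coordinate system along the cosets.

The closedness of $(f/x_2)\D\eta$ shows that $\psi=\kappa_1x_2/f$ depends
only on $(\eta,u)$, and we have
\[
\gamma=f\,(\psi\,\D x_1+x_1\D\eta).
\]
The zero set $\{x_1=\psi=0\}$ has codimension 2. By (\ref{zero}) it
coincides with $\{x_1=u_1=0\}$. Since $\psi$ is a unit times $x_2$, it
vanishes only to first order, and so $\psi=u_1\psi_1(\eta,u)$ with a unit
$\psi_1$. With $\hat\eta=\int_0^\eta\D\eta/\psi_1$ we get
\[
\gamma=f\psi_1\,(u_1\,\D x_1+x_1\,\D\hat\eta),
\]
which is linear up to a unit. All cases have been covered.\ $\Box$

\medskip
By (\ref{mult}), the left translation by any zero of $\Lambda$ preserves
$\Lambda$. So Theorem \ref{lin} describes all the singular points.

\begin{Cor}
Let $\Lambda$ be a multiplicative Nambu-Poisson tensor of order $n>2$. Near
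any point of $G$, it is isomorphic either to $\pa_1\we\dots\we\pa_n$ or to
the germ at $0$ of its linear part. Two such tensors, on arbitrary Lie
groups, have isomorphic germs at the units if and only if the Filippov
algebras given by the dual maps $\delta^*:\We^n\g^*\to\g^*$ are isomorphic.
\end{Cor}

The Lie bracket of $\g$ thus decides, through Theorem \ref{integ}, which
linear tensors occur, but it contributes no further local invariant. The
linearization cannot be global in general, since non-zero structures exist
on compact groups such as $U(2)$.

\begin{thebibliography}{MVV}

\bibitem[AG]{AG} D. Alekseevsky, P. Guha, On decomposability of
Nambu-Poisson tensor, Acta Math. Univ. Comenian. {\bf 65} (1996), 1--9.

\bibitem[AM]{AM} A. Alekseev, E. Meinrenken, Linearization of Poisson Lie
group structures, arXiv:1312.1223.

\bibitem[Ba]{Ba} A. Bahayou, Midpoint reconstruction and a Pfaffian
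criterion for Poisson linearization, arXiv:2612.12900.

\bibitem[CGR]{CGR} M. Cahen, S. Gutt, J. Rawnsley, Nonlinearizability of the
Iwasawa Poisson Lie structure, Lett. Math. Phys. {\bf 24} (1992), 79--83.

\bibitem[CM]{CM} D. Cerveau, J.-F. Mattei, Formes int\'egrables holomorphes
singuli\`eres, Ast\'erisque {\bf 97} (1982).

\bibitem[CT]{CT} M. A. Chirkov, D. V. Talalaev, Coboundary ternary
structures, arXiv:2611.39446.

\bibitem[Ch]{Ch} V. Chloup-Arnould, Linearization of some Poisson-Lie
tensor, J. Geom. Phys. {\bf 24} (1997).

\bibitem[Dr]{Dr} V. G. Drinfeld, Hamiltonian structures on Lie groups, Lie
bialgebras and the geometric meaning of the classical Yang-Baxter equations,
Soviet Math. Dokl. {\bf 27} (1983), 68--71.

\bibitem[DZ]{DZ} J.-P. Dufour, N. T. Zung, Linearization of Nambu
structures, Compositio Math. {\bf 117} (1999), 77--98.

\bibitem[FRS]{FRS} S. Farhang-Sardroodi, A. Rezaei-Aghdam, L. Sedghi-Ghadim,
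Nambu structures on four dimensional real Lie groups and related
superintegrable systems, arXiv:1206.1940.

\bibitem[Fi]{Fi} V. T. Filippov, $n$-Lie algebras, Siberian Math. J.
{\bf 26} (1985), 879--891.

\bibitem[Ga]{Ga} P. Gautheron, Some remarks concerning Nambu mechanics,
Lett. Math. Phys. {\bf 37} (1996), 103--116.

\bibitem[GW]{GW} V. L. Ginzburg, A. Weinstein, Lie-Poisson structure on some
Poisson Lie groups, J. Amer. Math. Soc. {\bf 5} (1992), 445--453.

\bibitem[GM]{GM} J. Grabowski, G. Marmo, On Filippov algebroids and
multiplicative Nambu-Poisson structures, Differential Geom. Appl. {\bf 12}
(2000), 35--50; theorem numbers refer to arXiv:math/9902127.

\bibitem[Ja]{Ja} N. Jacobson, {\em Lie Algebras}, Interscience, New York,
1962.

\bibitem[LW]{LW} J.-H. Lu, A. Weinstein, Poisson Lie groups, dressing
transformations, and Bruhat decompositions, J. Differential Geom. {\bf 31}
(1990), 501--526.

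\bibitem[MVV]{MVV} G. Marmo, G. Vilasi, A. M. Vinogradov, The local
structure of $n$-Poisson and $n$-Jacobi manifolds, J. Geom. Phys. {\bf 25}
(1998), 141--182.

\bibitem[Na]{Na} N. Nakanishi, Nambu-Lie groups endowed with multiplicative
tensors of top order, RIMS K\^oky\^uroku {\bf 1502}.

\bibitem[Nam]{Nam} Y. Nambu, Generalized Hamiltonian dynamics, Phys. Rev. D
{\bf 7} (1973), 2405--2412.

\bibitem[Ta]{Ta} L. Takhtajan, On foundation of the generalized Nambu
mechanics, Comm. Math. Phys. {\bf 160} (1994), 295--315.

\bibitem[Va]{Va} I. Vaisman, Nambu-Lie groups, J. Lie Theory {\bf 10}
(2000), 181--194.

\bibitem[Ze]{Ze} F. Zeiser, A remark on the linearization of nondegenerate
Nambu structures of coorder 1, arXiv:2408.16925.

\bibitem[Zu]{Zu} N. T. Zung, New results on the linearization of Nambu
structures, arXiv:1201.2219.

\end{thebibliography}

\end{document}
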